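# Horizontal open books on plumbings and their Stein fillings, without surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etgü and Ozbagci proved that a non-positive plumbing of circle bundles has an explicit horizontal open book, compatible with a horizontal and Stein fillable contact structure. We give a self-contained elementary proof. The plumbing is a level set in a complex surface carrying a holomorphic function $t$, and the open book is $\arg t$. After blowing down exceptional spheres, a shear $t\mapsto t+\varepsilon h$ of the complex coordinates turns the sublevel set into a Stein domain. No surgery, handle attachment or fillability criterion is used.

## 1. The theorem and earlier proofs

Let $\Gamma$ be a finite connected graph. Each vertex $v$ has a degree $d_v$ and is labelled by a genus $g_v$ and an Euler number $e_v$. Take the corresponding oriented circle bundles and remove the part over $d_v$ discs from each. Glue the boundary tori along the edges, exchanging base and fibre angles. The result is the plumbing $Y_\Gamma$. Put
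$$n_v=-e_v-d_v .$$
The plumbing is *non-positive* if all $n_v\ge 0$. As in [EO], we assume throughout that some $n_v\neq0$, so that the binding will be nonempty.

An open book on $Y_\Gamma$ is *horizontal* if its binding consists of fibres, its open pages are positively transverse to the fibres, and the pages induce the fibre orientation on the binding. A positive contact form $\alpha$ is *horizontal* if it is positive on the fibres. It is *compatible* with an open book if $\alpha>0$ on the binding and $d\alpha>0$ on the open pages.

Write $d^c\varphi=-d\varphi\circ J$, and let $\mathcal L_\varphi(\zeta)=dd^c\varphi(\zeta,J\zeta)$ be the Levi form. We abbreviate plurisubharmonic to psh. A *Stein domain* is a compact complex manifold with a strictly psh function whose maximal level set is regular and equals the boundary [CE]. It is a *Stein filling* of the contact structure formed by the complex tangencies of the boundary.

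**Theorem** (Etgü–Ozbagci [EO]). *A non-positive plumbing $Y_\Gamma$ has an explicit horizontal open book, with $n_v$ binding components over $v$, that has the following properties.*

1. *The page is obtained from surfaces of genus $g_v$ with $n_v$ boundary circles by making one connected sum for each edge. The monodromy is the product of the right-handed Dehn twists about the connected-sum circles and the boundary circles.*
2. *It is compatible with a horizontal, Stein fillable contact structure.*

### Earlier proofs

The page and monodromy were found by Gay [Ga], using symplectic handles. Etgü and Ozbagci build the open book by Dehn surgeries on fibres and compute its monodromy. They then invoke Giroux's criterion [Gi] that positive monodromy implies Stein fillability (see also [LP], [AO]).

Gay–Stipsicz [GS], Gay–Mark [GM] and Park–Stipsicz [PS] later constructed open books on the boundaries of convex symplectic plumbings. Those fillings contain closed symplectic surfaces, so their symplectic forms are not Stein.

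Every earlier route to Stein fillability that I know uses one of two substantial theorems.

* The first is Giroux's criterion. Its standard proof [Et] needs the existence and uniqueness of compatible contact structures, Legendrian realization, the relation between Dehn twists and Legendrian surgery, and Eliashberg's Stein handle attachment theorem [El]. Null-homologous twist curves, which do occur here, need a further step.
* The second is the deformation theorem of Bogomolov–de Oliveira [BO]. It applies once a holomorphic filling is known, as it is for Milnor open books [CNP].

### What is new

The theorem is not new, but the proof below uses none of these results. Section 2 reads the open book off a single equation. Its model is the classical smoothing $zw=t$ of a nodal curve, used in symplectic form in [GM]. A reader who grants Giroux's criterion, as [EO] does, has a horizontal open book with Stein fillable contact structure at the end of that section.

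Sections 3–5 remove the need for the criterion and prove that the contact structure is horizontal. The new step is an explicit shear of the complex structure that destroys all compact curves. The monodromy plays no part in this argument. Beyond calculus and elementary differential topology, we use only the holomorphic Morse lemma and the definition of a blow-up.

The plan of deforming compact curves away is that of [BO]. On curves of positive genus, the shear imitates Serre's example of a Stein affine bundle over an elliptic curve (see [Ha]).

## 2. The open book

### The model

For each $v$, choose a closed Riemann surface $C_v$ of genus $g_v$. Mark $-e_v=d_v+n_v$ points on it: one for each half-edge at $v$, and $n_v$ *free* points. Choose disjoint coordinate discs $\{|z|\le 3\}$ centred at the marked points, using Möbius coordinates if $g_v=0$. Let $S_v$ be $C_v$ minus the smaller discs $\{|z|\le2\}$, and let $D=\{t\in\mathbb C:|t|<2\}$.

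Form a complex surface $(X,J)$ from the following pieces:

* a *block* $S_v\times D$ for each vertex;
* a *neck* $\{(z,w):|z|<3,\ |w|<3,\ |zw|<2\}$ for each edge, where $z$ and $w$ are the coordinates at its two marked points;
* an *end* $\{(z,w)\in\mathbb C^2:|z|<3,\ |zw|<2\}$ for each free point, where $z$ is the coordinate at that point.

Glue the part $|z|>2$ of each neck or end to its block by $(z,w)\mapsto(z,zw)$. Glue the part $|w|>2$ of each neck to its block by $(z,w)\mapsto(w,zw)$. These parts are disjoint, since $|z|>2$ forces $|w|<1$. The coordinate $t$ extends to a holomorphic function on $X$, equal to $zw$ on necks and ends.

Fix a smooth function $\kappa:\mathbb R\to\mathbb R$ with $\kappa=0$ on $(-\infty,0]$ and $\kappa''>0$ on $(0,\infty)$. Let $\chi=\kappa(|w|^2-1)$ on the ends and $\chi=0$ elsewhere. Put
$$\rho_0=|t|^2+\chi,\qquad Y_0=\{\rho_0=1\},\qquad B=Y_0\cap\{t=0\},\qquad \theta=\arg t .$$
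The set $\{\rho_0\le2\}$ is compact.

Let $R$ denote any of the following local rotation fields: $\partial_{\arg t}$ on a block, $\partial_{\arg w}$ on a neck or end, or $\partial_{\arg z}$ on a neck. Each preserves $\rho_0$. The function $d^c\rho_0(R)$ equals $2|t|^2$, with the extra term $2|w|^2\kappa'(|w|^2-1)$ on an end. Hence
$$dt(R)=it,\qquad\text{and}\qquad d^c\rho_0(R)>0\ \text{ wherever }\rho_0>0. \tag{1}$$
In particular $Y_0$ is smooth, and $-JR$ points out of $\{\rho_0\le1\}$. Orient $Y_0$ as the boundary of this set.

### $Y_0$ is the plumbing

Cut $Y_0$ along the tori $|z|=|w|=1$ in the necks. The piece belonging to $v$ is a circle bundle over $C_v$ minus $d_v$ discs $\{|z|<1\}$, and its fibres are orbits of $R$. In an end, this holds because the equation $|zw|^2+\chi=1$ determines a unique $|w|>0$ for each $z$. The boundary orientation is fibre times base.

The fibre angle is $\arg t$ over $S_v$ and $\arg w$ over a coordinate disc. The section $\arg t=0$ satisfies $\arg w=-\arg z$, so it has index $-1$ at each of the $-e_v$ marked points. Extending the trivializations $\arg w$ across the removed discs therefore gives the bundle of Euler number $e_v$. Across each cutting torus, the base and fibre angles are exchanged. Thus $Y_0=Y_\Gamma$.

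### $(B,\theta)$ is a horizontal open book

The link $B$ consists of the fibre $z=0$ in each end. Near $B$ we have $w\ne0$, so $(\arg w,t)$ are coordinates on $Y_0$. Off $B$ we have $d\theta(R)=1$. So $(B,\theta)$ is an open book, and its pages, cooriented by $d\theta$, are positively transverse to the fibres.

A curve in a page parallel to its oriented boundary runs clockwise around $z=0$. Since $\arg z+\arg w$ is constant on the page, $\arg w$ increases along this curve. The pages therefore induce the fibre orientation on $B$.

### Page and monodromy

The closed page $\theta=0$ consists of the surfaces $S_v\times\{1\}$ together with one annulus in each neck and each end. This is the page in the theorem. Each annulus has $w$ as a positively oriented coordinate.

Let $\sigma(|w|)$ increase smoothly from $0$ to $1$ over a short interval just above $|w|=1$. Consider the vector field equal to $R$ on blocks and to
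$$(1-\sigma)\,\partial_{\arg w}+\sigma\,\partial_{\arg z}$$
on necks and ends. It is tangent to $Y_0$, is meridional near $B$, and increases $\theta$ at unit speed. Its time-$2\pi$ map is the identity on the blocks. On each annulus it is
$$w\longmapsto e^{-2\pi i\sigma(|w|)}\,w,$$
which is a right-handed Dehn twist. This proves all of the theorem except part 2.

**Remark.** This also gives the open books of [Ga] and [EO] on arbitrary plumbings. If $n_v<0$, use $|n_v|$ free points with *antiholomorphic* coordinates $z$, and regard $X$ as a smooth manifold. Each such point has index $+1$, so the Euler number is again $e_v$. Its twist is left-handed, and its binding component is oriented against the fibre.

## 3. Two elementary lemmas

**Lemma 1.** *Let $a,b,c$ be continuous functions on a compact space. Suppose that $a\ge0$, and that $b>0$ wherever $a=0$. Then $a+\delta b+\delta^2c>0$ for all small $\delta>0$.*

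*Proof.* The function $b$ has a positive lower bound on an open neighbourhood of $\{a=0\}$. The function $a$ has a positive lower bound outside that neighbourhood. All three functions are bounded. ∎

We will often apply this to Levi forms on the unit tangent vectors over a compact set $K$. It shows that $\varphi+\delta\psi$ is strictly psh on $K$ for small $\delta>0$, provided that $\mathcal L_\varphi\geq0$ there and $\mathcal L_\psi>0$ on the nonzero null vectors of $\mathcal L_\varphi$.

A *leaf* of a holomorphic function $f$ is a connected component of $f^{-1}(c)\smallsetminus\operatorname{Crit}(f)$, for some $c$. The next proof is a Levi-form version of Thurston's patching argument [Th].

**Lemma 2.** *Let $f$ be a holomorphic function on a complex surface $M$, with finitely many critical points, all nondegenerate. If a compact set $K\subset M$ contains no leaf of $f$, then some smooth function on $M$ is strictly psh on $K$.*

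*Proof.* Fix $c\in f(K)$ and put $F=f^{-1}(c)$. By the holomorphic Morse lemma, the singular points of $F$ are nodes $\{zw=0\}$. Separating the two branches at each node gives a Riemann surface $\widetilde F$. The preimage $\widetilde K\subset\widetilde F$ of $K$ is compact and contains no component of $\widetilde F$.

Choose a Morse function $m$ on $\widetilde F$ with $m=0$ and $dm\neq0$ at the points over the nodes. Only finitely many critical points lie in $\widetilde K$. Move them out of $\widetilde K$ one at a time, by diffeomorphisms fixing the other critical points and the points over the nodes. Now $dm\ne0$ on $\widetilde K$. For large $\lambda$, the function $q=e^{\lambda m}-1$ is strictly subharmonic on $\widetilde K$, because
$$\Delta q=\lambda e^{\lambda m}\bigl(\lambda|\nabla m|^2+\Delta m\bigr).$$

Since $q$ vanishes over the nodes, it descends to $F$. Extend it to a smooth function $u_c$ on $M$ which, near each node, is the sum $q_1(z)+q_2(w)$ of its two branches. Then $\mathcal L_{u_c}$ is positive definite on $\ker df$ at every point of $K\cap F$, including the nodes. By compactness, the same holds on $K\cap f^{-1}(U_c)$ for some neighbourhood $U_c$ of $c$.

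Choose a finite partition of unity $\{\beta_j\}$ near $f(K)$, subordinate to sets $U_{c_j}$, and put $u=\sum_j(\beta_j\circ f)\,u_{c_j}$. Every term of $\mathcal L_u(\zeta)$ involving a derivative of $\beta_j$ has a factor $df(\zeta)$ or its conjugate. So for nonzero $\zeta\in\ker df$ over $K$,
$$\mathcal L_u(\zeta)=\sum_j(\beta_j\circ f)\,\mathcal L_{u_{c_j}}(\zeta)>0 .$$
Since $\mathcal L_{|f|^2}(\zeta)=4|df(\zeta)|^2$, Lemma 1 shows that $|f|^2+\delta u$ is strictly psh on $K$ for small $\delta>0$. ∎

## 4. The contact form

Let $K=\{\frac12\le\rho_0\le2\}$. This set contains no leaf of $t$. Indeed, a fibre $t=c\ne0$ is connected and runs out through the ends, where $\chi$ is unbounded. A leaf in the fibre $t=0$ either lies in $\{\rho_0=0\}$ or is the punctured $w$-axis of an end.

Lemma 2 gives a function $u$ that is strictly psh on $K$, and we may take it to have compact support. Cut it off so that it vanishes for $|t|\le\frac14$ and is unchanged for $|t|\ge\frac12$. Put
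$$\rho=\rho_0+\delta u,\qquad W=\{\rho\le1\},\qquad Y=\{\rho=1\},\qquad \alpha=d^c\rho|_Y .$$
Take $\delta>0$ so small that $|\delta u|<\frac14$. Then $W$ is compact, $|t|^2<\frac54$ on $W$, and $\{\frac34\le\rho\le1\}\subset K$.

We first identify $Y$ with $Y_0$. By (1), patching the fields $-JR$ gives a vector field $V$ on $K$ with $dt(V)=t$ and $d\rho_0(V)>0$. For small $\delta$ we also have $d\rho(V)>0$, so sliding along $V$ is a diffeomorphism $Y_0\to Y$. It preserves $\theta$, is the identity near $B$, and tends in $C^1$ to the inclusion as $\delta\to0$. Use it to transport the circle fibres to $Y$. Then $(Y,B,\theta)$ is the horizontal open book of Section 2.

For small $\delta$, we claim:

* **(a)** $\rho$ is strictly psh on $K$;
* **(b)** $\alpha$ is positive on the circle fibres, and in particular on $B$;
* **(c)** $d\theta\wedge d\alpha>0$ on $Y\smallsetminus B$.

*Proof of (a).* The function $\rho_0$ is psh. It is strictly psh where $\chi>0$, since $(t,w)$ are coordinates there. At the other points of $K$ we have $|t|^2\ge\frac12$, so $u$ is strictly psh. Apply Lemma 1.

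*Proof of (b).* This holds for $\delta=0$ by (1), and it persists by compactness.

*Proof of (c).* It suffices to show that $\Omega=d\rho\wedge d\theta\wedge dd^c\rho$ is positive on $K\smallsetminus\{t=0\}$. Expand $\Omega=\Omega_0+\delta\Omega_1+\delta^2\Omega_2$. The 3-forms $d\theta\wedge dd^c|t|^2$ and $d\chi\wedge dd^c\chi$ vanish, because each is locally pulled back from a plane. Hence
$$\Omega_0=d|t|^2\wedge d\theta\wedge dd^c\chi,$$
which is positive where $\chi>0$. Where $\chi=0$, all derivatives of $\chi$ vanish too, so
$$\Omega_0=0,\qquad \Omega_1=d|t|^2\wedge d\theta\wedge dd^cu>0 .$$
Lemma 1 gives $\Omega>0$ on $K\cap\{|t|\ge\frac14\}$. On $K\cap\{0<|t|<\frac14\}$ we have $u=0$ and $\chi>0$, so $\Omega=\Omega_0>0$. ∎

Fix such a $\delta$. By (a), $\alpha$ is a positive contact form. By (b) and (c), it is horizontal and compatible with $(B,\theta)$.

## 5. The Stein filling

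The domain $W$ is not yet Stein, since it contains the compact curves $C_v\subset\{t=0\}$. We remove them without changing $Y$, its circle fibres or its open book.

### Step 1: Blow down

Suppose that $C_v$ is a sphere with only one marked point, with coordinate $z$. Its block and the adjacent neck together form
$$\{(z,w,t)\in\mathbb{CP}^1\times E\times D:\ t=zw\},\qquad E=\{|w|<3\},$$
where the equation means $w=0$ when $z=\infty$. This is the blow-up of $E\times D$ at the origin.

Replace it by $E\times D$. This deletes $v$ and fills in one hole of the neighbouring block, leaving a model of the same kind with one vertex fewer. Near the contracted sphere we have $\rho=|t|^2$, so $\rho$ descends and $K$ is untouched. We keep the notation $X$ and $W$, and repeat as long as possible.

If the adjacent piece is an end, the same formula holds with $E=\mathbb C$, and $X$ becomes $\mathbb C\times D$. Then $W$ contains no leaf of $t$, and we go directly to Step 4 with $f=t$ and $J_\varepsilon=J$. In all other cases we reach a model in which **every sphere $C_v$ has at least two marked points**.

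### Step 2: Shear

Regard each end as an extra edge attached to only one vertex. At each sphere, pair two of the marked points. These pairings link the edges into paths and cycles, some possibly consisting of a single edge. Orient each path and cycle.

Every marked point is now *incoming* or *outgoing*. Every neck joins an outgoing point to an incoming point, and every sphere has points of both kinds. Choose smooth maps $h_v$ as follows.

* If $g_v=0$, let $h_v:C_v\to\mathbb R$ equal $0$ on the incoming coordinate discs and $1$ on the outgoing ones.
* If $g_v>0$, let $h_v:C_v\to\mathbb R/\mathbb Z$ vanish on the coordinate discs and have nonzero degree on some loop in $S_v$.

Modulo $\mathbb Z$, they define a smooth map $h:X\to\mathbb R/\mathbb Z$, equal to $h_v(x)$ at $(x,t)\in S_v\times D$ and to $0$ on necks and ends.

For $\varepsilon>0$, define a complex structure $J_\varepsilon$ on $X$. On necks and ends it is $J$. On blocks, declare
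$$\bigl(x,\ t+\varepsilon h(x)\bigr)$$
to be holomorphic coordinates, where $x$ is a local holomorphic coordinate on $S_v$ and $h$ is lifted locally to $\mathbb R$. The definitions agree on overlaps, because $h$ is constant there. The function
$$f=\exp\bigl(2\pi i\,(t/\varepsilon+h)\bigr)$$
is globally defined and $J_\varepsilon$-holomorphic. Its critical points are the origins of the necks and ends, and they are nondegenerate.

### Step 3: $W$ contains no leaf of $f$

Suppose that $\Lambda\subset W$ is a leaf.

In a block, $t+\varepsilon h$ is locally constant along $\Lambda$. Starting from any point of $\Lambda$ in the block, we can therefore lift paths in $S_v$ to $\Lambda$, with $t$ changing by $-\varepsilon$ times the change in $h$. A lift cannot run off the block, because $|t|^2<\frac54$ on $W$. Repeating a loop on which $h$ has nonzero degree would make $t$ unbounded. So $\Lambda$ meets no block of positive genus.

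In a neck or end, $\Lambda$ is a union of annuli $\{zw=s\}$ with $s\neq0$ and of punctured coordinate axes. In an end, the annuli and the $w$-axis are unbounded, so they do not occur. All the remaining pieces meet blocks. Hence $\Lambda$ meets the block of some sphere.

Let $T$ be the set of values taken by $t$ on the part of $\Lambda$ in the necks and ends. Lifting paths to an incoming disc and to an outgoing disc gives two elements of $T$ that differ by $\varepsilon$. So $T$ has a nonzero element.

Now let $s\in T$ be any nonzero element. Then $\Lambda$ contains the annulus $zw=s$ in some neck, and so enters the blocks on both sides of that neck. Both blocks belong to spheres.

* On one side, cross the sphere from an outgoing disc to an incoming disc. This gives $s+\varepsilon\in T$.
* On the other side, cross from an incoming disc to an outgoing disc. This gives $s-\varepsilon\in T$.

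One of $s\pm\varepsilon$ has squared modulus at least $|s|^2+\varepsilon^2$. Iterating shows that $T$ is unbounded, a contradiction.

### Step 4: Conclusion

As $\varepsilon\to0$, the structure $J_\varepsilon$ tends smoothly to $J$ on compact sets. It equals $J$ on the ends, which contain a neighbourhood of $B$. So for small $\varepsilon>0$, properties (a), (b) and (c) hold for $J_\varepsilon$ and the form
$$\alpha_\varepsilon=-(d\rho\circ J_\varepsilon)|_Y .$$
For (c), only the compact part of $Y$ outside the ends needs checking. Fix such an $\varepsilon$. Then $\alpha_\varepsilon$ is a horizontal contact form compatible with $(B,\theta)$.

By Step 3 and Lemma 2, some function $\psi$ is strictly $J_\varepsilon$-psh on $W$. Cut it off so that it is unchanged near $\{\rho\le\frac34\}$ and vanishes near $Y$. By (a), the function $\kappa(\rho-\frac34)$ is psh on $W$, and strictly psh where $\rho>\frac34$. By Lemma 1,
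$$\Phi=\kappa\bigl(\rho-\tfrac34\bigr)+\eta\,\psi$$
is strictly psh on $W$ for small $\eta>0$.

Near $Y$ we have $\Phi=\kappa(\rho-\frac34)$, so $\Phi$ is constant on $Y$ and $d\Phi\ne0$ there. A strictly psh function has no interior maximum, so $Y$ is the maximal level set of $\Phi$. Thus $(W,J_\varepsilon)$ is a Stein domain, and the complex tangencies of its boundary are $\ker\alpha_\varepsilon$. This proves part 2 and completes the proof of the theorem. ∎

## References

[AO] S. Akbulut and B. Ozbagci, *Lefschetz fibrations on compact Stein surfaces*, Geom. Topol. 5 (2001), 319–334.

[BO] F. Bogomolov and B. de Oliveira, *Stein small deformations of strictly pseudoconvex surfaces*, Contemp. Math. 207 (1997), 25–41.

[CE] K. Cieliebak and Y. Eliashberg, *From Stein to Weinstein and Back*, AMS Colloquium Publications 59, 2012.

[CNP] C. Caubel, A. Némethi and P. Popescu-Pampu, *Milnor open books and Milnor fillable contact 3-manifolds*, Topology 45 (2006); arXiv:math/0409160.

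[El] Y. Eliashberg, *Topological characterization of Stein manifolds of dimension $>2$*, Internat. J. Math. 1 (1990), 29–46.

[EO] T. Etgü and B. Ozbagci, *Explicit horizontal open books on some plumbings*, Internat. J. Math. 17 (2006); arXiv:math/0509611.

[Et] J. Etnyre, *Lectures on open book decompositions and contact structures*, arXiv:math/0409402.

[Ga] D. Gay, *Open books and configurations of symplectic surfaces*, Algebr. Geom. Topol. 3 (2003), 569–586; with erratum, arXiv:math/0209153.

[Gi] E. Giroux, *Géométrie de contact: de la dimension trois vers les dimensions supérieures*, Proc. ICM (Beijing, 2002), Vol. II, 405–414.

[GM] D. Gay and T. Mark, *Convex plumbings and Lefschetz fibrations*, J. Symplectic Geom. 11 (2013); arXiv:1111.5327.

[GS] D. Gay and A. Stipsicz, *Symplectic surgeries and normal surface singularities*, Algebr. Geom. Topol. 9 (2009); arXiv:0708.1417.

[Ha] R. Hartshorne, *Ample Subvarieties of Algebraic Varieties*, Lecture Notes in Math. 156, Springer, 1970.

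[LP] A. Loi and R. Piergallini, *Compact Stein surfaces with boundary as branched covers of $B^4$*, Invent. Math. 143 (2001), 325–348.

[PS] H. Park and A. Stipsicz, *Smoothings of singularities and symplectic surgery*, arXiv:1211.6830.

[Th] W. Thurston, *Some simple examples of symplectic manifolds*, Proc. Amer. Math. Soc. 55 (1976), 467–468.
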